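\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\adh}{\multimap}
\newcommand{\Adh}{\mathrm{Ad}}
\newcommand{\Pri}{\mathrm{P}}
\newcommand{\Alg}[1]{\mathbb{#1}}
\newcommand{\CSS}{\mathcal{P}_{\mathrm c}}
\newcommand{\Dis}{\mathcal{D}_f}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\Vis}{Vis}

\begin{document}

\title{Termination in Arbitrary Convex Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{convex algebra, one-point extension, convex powerset, P\l onka sum}

\begin{abstract}
Adding termination to a probabilistic system means adjoining one element to a convex algebra. Sokolova and Woracek found all ways of doing this for free algebras, and for the algebra of nonempty convex subsets of a convex set $D$ such that $D-D$ is linearly bounded.

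We classify the one-point extensions of every convex algebra. For the algebra of convex subsets of $D$ we give a geometric classification with no hypothesis on the convex set $D$. Exactly one further family appears, in which the new element imitates a cone, and we determine these cones, a question left open by Sokolova and Woracek. An example shows that imitation of convex sets no longer accounts for all extensions when $D$ is replaced by a noncancellative algebra.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the ways in which one element $*$ can be adjoined to a convex algebra. The question comes from the semantics of probabilistic automata. An automaton with states $S$ can be viewed as a transformer of distributions, with transitions taking values in the algebra $\CSS\Alg D_S$ of nonempty convex sets of distributions over $S$, see \cite{BSS17}. To allow termination one needs an extra value $*$, and has to say how it mixes with the other values.

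Sokolova and Woracek \cite{SW18} asked for all one-point extensions of a given convex algebra, and found them in two cases. The first is that of the free algebras $\Alg D_S$. The second, their main result \cite[Theorem~6.11]{SW18}, is that of $\CSS\Alg D$, where $D$ is a convex subset of a vector space and $D-D$ contains no ray. Four types of extensions occur there. They gave an unbounded example for which this list is incomplete, remarked without proof that in every missing extension $*$ imitates a cone with apex in $D$, and left open which cones occur. Later work on termination \cite{BSV22,MSV21} uses the black-hole extension, which by \cite{SW18} is the only functorial one. We know of no later work on the classification itself.

Three questions therefore remain.
\begin{enumerate}
\item What are the one-point extensions of an arbitrary convex algebra?
\item What are the extensions of $\CSS\Alg D$ for an arbitrary convex set $D$, and for which $D$ is the list of \cite{SW18} complete?
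\item Does $*$ still imitate a convex set if $\Alg D$ does not embed in a vector space?
\end{enumerate}
Our answers are as follows.
\begin{enumerate}
\item Every convex algebra decomposes into open convex sets, indexed by a semilattice. Its extensions correspond bijectively to positions for $*$ in this semilattice, together with compatible families of points in the affine hulls of the sets above that position, subject to a visibility condition. See Theorem~\ref{thm:general}.
\item There are five types, see Theorem~\ref{thm:Pc}. An extension of the fifth type is determined by its cone, and the cones are characterised by inclusions between convex sets. Corollary~\ref{cor:complete} says exactly when this type is absent. For example, it suffices that $D$ contains no ray, or is closed, or is open.
\item No, not even for an interval with one point added, see Example~\ref{ex:noncanc}.
\end{enumerate}

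We also sharpen the description of the fourth type, which is the least explicit one in \cite{SW18}. For compact $D$ in the plane, and hence for automata with three states, we characterise the sets that are imitated (Theorem~\ref{thm:plane}). In general this type has a prime ideal as a parameter, and Proposition~\ref{prop:universal} shows that listing its values would require listing all prime ideals of the algebras $\CSS\Alg D_S$.

The decomposition used in (1) is the structure theorem of Romanowska and Smith \cite{RS90}. Describing extensions by an ideal of a semilattice and a compatible family has a precedent in the theory of translational hulls of strong semilattices of semigroups, see e.g.\ \cite{Pet94}. In (2), the idea of recovering the imitated set by cancelling a singleton is taken from \cite{SW18}. Apart from some textbook convex geometry in Sections~\ref{sec:PA} and~\ref{sec:geom}, only elementary algebra is needed.

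\section{Convex Algebras and Their Parts}

Throughout, $p$ and $q$ range over $(0,1)$, $\bar p=1-p$, and vector spaces are real. A \emph{convex algebra} $\Alg X$ is a set $X$ with operations $px+\bar py$ such that
\begin{gather*}
px+\bar px=x,\qquad px+\bar py=\bar py+px,\\
p(qx+\bar qy)+\bar pz=pqx+\overline{pq}\Big(\frac{p\bar q}{\overline{pq}}\,y+\frac{\bar p}{\overline{pq}}\,z\Big).
\end{gather*}
Every convex subset of a vector space is a convex algebra. An example is the algebra $\Alg D_S$ on the set $\Dis S$ of finitely supported distributions over $S$. Every join-semilattice is a convex algebra with $px+\bar py=x\vee y$. The nonempty convex subsets (subalgebras) of $\Alg X$ form a convex algebra $\CSS\Alg X$ under the pointwise operations.

\begin{defi}
Let $\Alg X$ be a convex algebra.
\begin{itemize}
\item $F\subseteq X$ is a \emph{face} if $px+\bar py\in F\Leftrightarrow x,y\in F$ for all $x,y,p$. A \emph{prime ideal} is the complement of a face. A point $x$ is \emph{extremal} if $\{x\}$ is a face.
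\item $z\in X$ is \emph{cancellable} if $px+\bar pz=py+\bar pz$ always implies $x=y$.
\item $x$ \emph{adheres} to $y$, written $x\adh y$, if $px+\bar py=y$ for all $p$. By \cite[Lemma~2.7]{SW18} it is enough that this holds for one $p$.
\end{itemize}
\end{defi}

Let $\Sigma$ be a join-semilattice and $E_s$, $s\in\Sigma$, disjoint convex algebras. Let $f_{st}\colon E_s\to E_t$, $s\le t$, be homomorphisms with $f_{ss}=\mathrm{id}$ and $f_{tu}\circ f_{st}=f_{su}$. For $x\in E_s$ we abbreviate $f_{st}(x)$ to $f_t(x)$. The union of the $E_s$ is a convex algebra, the \emph{P\l onka sum}, under
\[
px+\bar py=pf_{s\vee t}(x)+\bar pf_{s\vee t}(y),\qquad x\in E_s,\ y\in E_t,
\]
see \cite{RS90} or \cite[Example~2.11]{SW18}.

Computations are easier in the \emph{cone} $\hat X$ over $\Alg X$. It consists of the formal multiples $rx$ with $x\in X$ and \emph{weight} $r>0$, added by the rule
\[
rx+r'y=(r+r')\Big(\frac r{r+r'}x+\frac{r'}{r+r'}y\Big).
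\]
The axioms make $\hat X$ a commutative semigroup on which the positive reals act, with both distributive laws. We identify $X$ with the elements of weight $1$.

Write $a\preceq b$ if $b=\varepsilon a+c$ for some $\varepsilon>0$ and $c\in\hat X$. Every smaller $\varepsilon$ then works too. This is a preorder, and we denote the associated equivalence by $\sim$ and its classes by $[a]$. We have $ra\sim a$ and $a\preceq a+b$. If $d=\varepsilon a+c=\varepsilon b+c'$, then $2d=\varepsilon(a+b)+c+c'$. Hence $\Sigma=\hat X/{\sim}$ is a join-semilattice with $[a+b]=[a]\vee[b]$. In particular, $\{y\in X\mid y\preceq x\}$ is the smallest face containing $x$.

\begin{defi}
The \emph{parts} of $\Alg X$ are the subalgebras $X_s=\{x\in X\mid[x]=s\}$, $s\in\Sigma$.
\end{defi}

The next proposition is a version of the structure theorem of \cite{RS90}, see also \cite[Section~7.5]{RS02}. We need to know how the maps are built, so we include a proof. It follows the treatment of separative semigroups in \cite{HZ56}.

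\begin{prop}\label{prop:structure}
Let $\Alg X$ be a convex algebra.
\begin{enumerate}
\item If $x,y\in X_s$, then $x=py+\bar pz$ for some $p$ and some $z\in X_s$.
\item Each part $X_s$ is a convex subset of an affine space $E_s=\aff X_s$.
\item There are affine maps $f_{st}\colon E_s\to E_t$, $s\le t$, such that $\Alg X$ is a subalgebra of the P\l onka sum of the $E_s$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $x=\varepsilon y+c$, then $x=\frac\varepsilon2y+\frac12(c+x)$, and $c+x\sim x$.

(2) Let $a,b,c\in\hat X_s$ with $a+c=b+c$. Then $2a+c=a+b+c=2b+c$, so $a+\frac12c=b+\frac12c$. By iteration, $a+2^{-n}c=b+2^{-n}c$ for all $n$. For large $n$ we can write $a=2^{-n}c+a'$ and $b=2^{-n}c+b'$. Adding $a'$ to the equation gives $2a=a+b$, and adding $b'$ gives $a+b=2b$. Thus $a=b$.

So $\hat X_s$ embeds in its group of differences $V_s$. This is a vector space, and the weight extends to a linear functional on it. Let $E_s$ be the set of vectors of weight $1$. Each of them is an affine combination of two points of $X_s$.

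(3) For $a\in\hat X$ with $[a]\le t$, choose $y\in\hat X_t$ and put $\varphi_t(a)=(a+y)-y\in V_t$. This is independent of $y$, since $(a+y)+y'=(a+y')+y$. Using $2y$ and $ry$ in place of $y$ shows that $\varphi_t$ is additive and positively homogeneous. It preserves weights and is the identity on $\hat X_t$.

For $s\le t$, the restriction of $\varphi_t$ to $\hat X_s$ thus extends to a linear map $f_{st}\colon V_s\to V_t$, which takes $E_s$ into $E_t$. For $t\le u$ we have
\[
f_{tu}(\varphi_t(a))=\varphi_u(a+y)-\varphi_u(y)=\varphi_u(a),
\]
so $f_{tu}\circ f_{st}=f_{su}$. Finally, $a+b=\varphi_t(a)+\varphi_t(b)$ for $t=[a]\vee[b]$.
\end{proof}

\section{Extensions of Arbitrary Convex Algebras}

An \emph{extension} of $\Alg X$ is a convex algebra $\Alg X_*$ on $X\cup\{*\}$, $*\notin X$, with $\Alg X$ as a subalgebra. Two extensions are equal if their operations are. Let $\Sigma$, $E_s$ and $f_{st}$ be as constructed above.

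\begin{defi}
A \emph{cut} of $\Sigma$ is a pair $(L,U)$ of disjoint, possibly empty, subsets such that
\begin{itemize}
\item $L$ is downward closed and closed under binary joins, and $U$ is upward closed;
\item $l\le u$ for all $l\in L$, $u\in U$;
\item for each $s\in\Sigma\setminus L$ the set $\{u\in U\mid u\ge s\}$ has a least element $s^+$.
\end{itemize}
A \emph{thread} for this cut is a family $w=(w_u)_{u\in U}$ of points $w_u\in E_u$ such that
\begin{enumerate}
\item[(T1)] $f_v(w_u)=w_v$ for $u\le v$ in $U$;
\item[(T2)] $f_u(x)=w_u$ for $x\in X_l$, $l\in L$, $u\in U$;
\item[(T3)] $pf_{s^+}(x)+\bar pw_{s^+}\in X_{s^+}$ for $x\in X_s$, $s\notin L$, and all $p$.
\end{enumerate}
\end{defi}

\begin{thm}\label{thm:general}
Let $\Alg X$ be any convex algebra. For each cut $(L,U)$ and each thread $w$ for it, the formula
\begin{equation}\label{eq:general}
px+\bar p*=\begin{cases}*,&x\in X_s,\ s\in L,\\ pf_{s^+}(x)+\bar pw_{s^+},&x\in X_s,\ s\notin L,\end{cases}
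\end{equation}
defines an extension of $\Alg X$. Every extension arises from exactly one triple $(L,U,w)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:general}; construction]
Extend the order of $\Sigma$ to $\Sigma\cup\{*\}$ by $l<*<u$ for $l\in L$, $u\in U$. By the definition of a cut this is a partial order. Joins in $\Sigma$ remain joins, because $L$ is closed under them. Moreover $s\vee*=*$ for $s\in L$, and $s\vee*=s^+$ otherwise. So $\Sigma\cup\{*\}$ is a join-semilattice.

Put $E_*=\{*\}$, let $f_{l*}$ be the constant map, and let $f_{*u}(*)=w_u$. We have $f_{uv}\circ f_{*u}=f_{*v}$ by (T1). We have $f_{*u}\circ f_{l*}=f_{lu}$ by (T2) and $E_l=\aff X_l$. The composition laws for maps into $E_*$ are trivial. Hence we can form the P\l onka sum over $\Sigma\cup\{*\}$. It contains $\Alg X$ and satisfies \eqref{eq:general}. By (T3), its subset $X\cup\{*\}$ is a subalgebra.
\end{proof}

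For the converse we must show that adjoining a point does not disturb the decomposition into parts. Larger extensions can do so: $[0,1]$ has three parts, which merge in $\mathbb R$.

\begin{lem}\label{lem:parts}
The parts of an extension $\Alg X_*$ are $\{*\}$ and the parts of $\Alg X$.
\end{lem}

\begin{proof}
Suppose $y\in X$ lies in the part of $*$. By Proposition~\ref{prop:structure}(1), $*=py+\bar pz$ with $z$ in that part. Since $X$ is a subalgebra, $z=*$. But the part lies in an affine space, so $*=py+\bar p*$ forces $y=*$, a contradiction. Thus $\{*\}$ is a part.

If $x,y\in X$ lie in one part of $\Alg X_*$, then $x=py+\bar pz$ with $z$ in that part, so $z\in X$. Hence $y\preceq x$ in $\Alg X$, and by symmetry $x\sim y$ in $\Alg X$. Conversely, points equivalent in $\Alg X$ are clearly equivalent in $\Alg X_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}; completeness]
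Let $\Alg X_*$ be an extension. By Lemma~\ref{lem:parts}, its semilattice of parts is $\Sigma\cup\{*\}$, with $\Sigma$ as a subsemilattice. Apply Proposition~\ref{prop:structure} to $\Alg X_*$. Then $E_*=\{*\}$. For $s,t\in\Sigma$ we get the same spaces $E_s$ and maps $f_{st}$ as for $\Alg X$, since their construction uses only the operations of $\hat X$.

Put $L=\{s\mid s<*\}$, $U=\{s\mid s>*\}$ and $w_u=f_{*u}(*)$. Then $(L,U)$ is a cut with $s^+=s\vee*$. The composition laws give (T1) and (T2). The formula for the P\l onka sum gives \eqref{eq:general}. Finally (T3) holds because $px+\bar p*$ lies in the part $[x]\vee*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}; uniqueness]
Assume \eqref{eq:general} and let $x\in X_s$. Then $s\in L$ if and only if $x\adh*$. Also $s\in U$ if and only if $\frac12x+\frac12*\in X_s$, and in this case $w_s=2(\frac12x+\frac12*)-x$ in $E_s$.
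\end{proof}

\begin{exa}
The first three items are constructions from \cite[Example~3.1]{SW18}.
\begin{enumerate}
\item The cut $(\Sigma,\emptyset)$ gives the \emph{black-hole} extension, in which everything adheres to $*$.
\item For $a\in X$ take $L=\emptyset$, $U=\{u\mid u\ge[a]\}$, $w_u=f_u(a)$. Then $px+\bar p*=px+\bar pa$ for all $x\in X$.
\item For an extremal point $a$ take $L=\{[a]\}$, $U=\{u\mid u>[a]\}$, $w_u=f_u(a)$. The same formula holds for $x\neq a$, while $a\adh*$.
\item $U$ need not have a least element even if $L=\emptyset$. If $X$ is a square with one corner removed and $*$ restores it, then $U$ consists of the interior and the two open edges at that corner.
\end{enumerate}
\end{exa}

\begin{cor}
The extensions of a finitely generated convex algebra are parametrised by finitely many finite-dimensional convex sets, one for each cut admitting a thread.
\end{cor}

\begin{proof}
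$\Sigma$ is a finitely generated semilattice, hence finite. The space $E_u$ is the affine hull of the points $f_u(g)$, where $g$ is a generator with $[g]\le u$. Conditions (T1)--(T3) define a convex subset of $\prod_{u\in U}E_u$.
\end{proof}

As in \cite{SW18}, we write $\Adh(\Alg X_*)=\{x\in X\mid x\adh*\}$ and $\Pri(\Alg X_*)=X\setminus\Adh(\Alg X_*)$. By Theorem~\ref{thm:general}, $\Adh(\Alg X_*)$ is a face of $\Alg X$. Since $L\cap U=\emptyset$, we also have
\begin{equation}\label{eq:stable}
px+\bar p*\in\Pri(\Alg X_*)\qquad\text{for }x\in\Pri(\Alg X_*).
\end{equation}
If $c$ belongs to an algebra containing $\Alg X$, we say that $*$ \emph{imitates} $c$ on $P\subseteq X$ if $px+\bar p*=px+\bar pc$ for all $x\in P$ and all $p$. Part (1) of the next lemma takes the place of the Gluing Lemma of \cite{SW18}. Part (2) is a case of \cite[Lemma~4.3]{SW18}.

\begin{lem}\label{lem:imitate}
Let $\Alg X$ be a subalgebra of $\Alg Y$, and let $c\in Y$.
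\begin{enumerate}
\item Let $P$ be a prime ideal of $\Alg X$. Assume $px+\bar pc\in P$ for all $x\in P$ and all $p$, and $x\adh c$ for all $x\in X\setminus P$. Then there is an extension with $\Pri(\Alg X_*)=P$ in which $*$ imitates $c$ on $P$.
\item Let $\Alg X_*$ be an extension, let $z\in\Pri(\Alg X_*)$ be cancellable in $\Alg Y$, and assume $\frac12z+\frac12*=\frac12z+\frac12c$. Then $*$ imitates $c$ on $\Pri(\Alg X_*)$, and every element of $\Adh(\Alg X_*)$ adheres to $c$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Embed $\Alg X$ in the product of $\Alg Y$ and the semilattice $0<1<2$, by $x\mapsto(x,2)$ for $x\in P$ and $x\mapsto(x,0)$ otherwise. The image together with $*=(c,1)$ is a subalgebra with the required properties.

(2) We compute in the cones. For $x\in X$,
\[
\bar pz+(px+\bar pc)=\bar p(z+*)+px=\bar pz+(px+\bar p*).
\]
If $x\in\Pri(\Alg X_*)$, the last bracket is in $X$, and we cancel $z$. If $x\adh*$, the right side is $\bar pz+*$. This equals $\bar pz+c$ by the case just proved, and we cancel $z$ again.
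\end{proof}

\section{Extensions of $\CSS\Alg D$ Without Boundedness}

Let $\Alg V$ be a vector space. The \emph{visibility hull} \cite[Definition~6.7]{SW18} of $A\in\CSS V$ is the convex set
\[
\Vis(A)=\{x\in V\mid px+\bar pA\subseteq A\text{ for all }p\}.
\]
We call $x\in V$ an \emph{apex} of $C\in\CSS V$ if $\{x\}\adh C$. This means that $t(C-x)=C-x$ for all $t>0$. Thus $C$ is a cone with apex $x$, where $x$ need not belong to $C$.

\begin{thm}\label{thm:Pc}
Let $D$ be any convex subset of $V$ with at least two points, and let $\Alg X=\CSS\Alg D$. Each of the following prescriptions defines an extension of $\Alg X$.
\begin{enumerate}
\item Every $A\in X$ adheres to $*$.
\item For $C\in\CSS(\Vis(D))$: $*$ imitates $C$ on $X$.
\item For an extremal point $w$ of $D$: the set $C=\{w\}$ adheres to $*$, and $*$ imitates $C$ on all other sets.
\item For $C\in X$ with at least two points, and a prime ideal $\emptyset\ne P\ne X$ containing every set that does not adhere to $C$: $*$ imitates $C$ on $P$, and all other sets adhere to $*$.
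\item For a face $\emptyset\neq W\ne D$ of $D$, and a set $C\in\CSS V$ which has every point of $W$ as an apex and satisfies
\begin{equation}\label{eq:cone}
D\subseteq\Vis(C),\qquad C\subseteq\Vis(D\setminus W),\qquad C\nsubseteq D:
\end{equation}
$*$ imitates $C$ on the sets disjoint from $W$, and the sets meeting $W$ adhere to $*$.
\end{enumerate}
Every extension of $\Alg X$ occurs in this list exactly once.
\end{thm}

Types (1)--(4) are those of \cite[Theorem~6.11]{SW18}. There (4) is stated for $C\subseteq\Vis(D)$, which makes no difference, as $C=pA+\bar pC\subseteq D$ for $A\notin P$.

Type (5) involves no choice of a prime ideal. Even $W$ is determined by $C$: it is the set of all apexes of $C$ in $D$, since an apex $x\in D\setminus W$ would give $C=px+\bar pC\subseteq D$.

\begin{proof}[Proof of Theorem~\ref{thm:Pc}; constructions]
Type (1) is the black-hole extension. For the others we apply Lemma~\ref{lem:imitate}(1) with $\Alg Y=\CSS\Alg V$. Its hypotheses hold in (2) by the definition of $\Vis(D)$. They hold in (4) because $C\in X$ and $P$ is a prime ideal. The same argument covers (3), since $\{w\}$ is an extremal point of $\Alg X$.

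In (5), let $P=\{A\in X\mid A\cap W=\emptyset\}$. As $W$ is a face, $pA+\bar pB$ meets $W$ if and only if both $A$ and $B$ do. So $P$ is a prime ideal. For $A\in P$, the second condition in \eqref{eq:cone} gives $pA+\bar pC\in P$. If $A$ contains a point $w\in W$, the first condition gives
\[
C=pw+\bar pC\subseteq pA+\bar pC\subseteq C,
\]
so $A\adh C$.
\end{proof}

In \cite{SW18}, boundedness provides a singleton in $\Pri(\Alg X_*)$. In general there need not be one, and the next lemma covers this situation too. We use the following observation about $B\in X$:
\begin{equation}\label{eq:flat}
qx+\bar qB=qy+\bar qB\ \text{ for all }x,y\in D\text{ and all }q
\quad\Longrightarrow\quad B=D=\aff D.
\end{equation}
Indeed, $B$ is then invariant under translation by all vectors $t(x-y)$ with $t>0$ and $x,y\in D$. Since $D-D$ is convex and symmetric, these vectors form the linear space parallel to $\aff D$.

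\begin{lem}\label{lem:set}
Let $\Alg X_*$ be an extension of $\Alg X=\CSS\Alg D$ with $\Pri(\Alg X_*)\neq\emptyset$. Then there is $C\in\CSS V$ such that $*$ imitates $C$ on $\Pri(\Alg X_*)$ and every set in $\Adh(\Alg X_*)$ adheres to $C$.
\end{lem}

\begin{proof}
If $\{z\}\in\Pri(\Alg X_*)$ for some $z$, put $C=2(\frac12\{z\}+\frac12*)-z$. Singletons are cancellable in $\CSS\Alg V$, so Lemma~\ref{lem:imitate}(2) applies.

Otherwise every singleton adheres to $*$. Let $A\in\Pri(\Alg X_*)$ and $B=pA+\bar p*\in X$. For $x\in D$ we compute in the cone over $\Alg X_*$:
\[
q\{x\}+\bar qB=\bar qpA+(q\{x\}+\bar q\bar p\,*)=\bar qpA+(q+\bar q\bar p)*.
\]
This does not depend on $x$, so $B=D=\aff D$ by \eqref{eq:flat}. As $D$ is an affine space, $pA'+\bar pD=D$ for every $A'\in X$. Hence $C=D$ has both properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Pc}; completeness]
Let $\Alg X_*$ be an extension, $P=\Pri(\Alg X_*)$ and $F=\Adh(\Alg X_*)$. If $P=\emptyset$, it has type (1). Otherwise take $C$ from Lemma~\ref{lem:set}.

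If $F=\emptyset$, then $px+\bar pC=p\{x\}+\bar p*\subseteq D$ for all $x\in D$ and all $p$. So $C\subseteq\Vis(D)$, and the type is (2).

Let $F\ne\emptyset$ and $C\subseteq D$. If $C$ has at least two points, the type is (4). If $C=\{w\}$, then $C$ is the only set adhering to $C$, so $F=\{\{w\}\}$. Since $F$ is a face, $w$ is extremal, and the type is (3).

Finally let $F\neq\emptyset$ and $C\nsubseteq D$. The set $W=\{x\in D\mid\{x\}\in F\}$ is a face of $D$, and its points are apexes of $C$. We claim that
\begin{equation}\label{eq:F}
F=\{A\in X\mid A\cap W\neq\emptyset\}.
\end{equation}
If $A$ meets $W$, then $pA+\bar pC$ contains $C$, so it is not a subset of $D$. It therefore differs from every element of $X$, and $A\notin P$. If $A$ does not meet $W$, then
\[
pA+\bar pC=\bigcup_{a\in A}(p\{a\}+\bar p*)\subseteq D.
\]
This set differs from $C$, so $A\notin F$. This proves \eqref{eq:F}.

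Since $F$ and $P$ are nonempty, \eqref{eq:F} shows $\emptyset\ne W\neq D$. It also shows $D\in F$, whence $D\adh C$ and $D\subseteq\Vis(C)$. For $x\in D\setminus W$, the set $px+\bar pC$ belongs to $P$ by \eqref{eq:stable}, so it lies in $D\setminus W$ by \eqref{eq:F}. Thus $C\subseteq\Vis(D\setminus W)$, and the type is (5).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Pc}; uniqueness]
The extension determines $P=\Pri(\Alg X_*)$, which is empty only for type (1). If $P$ contains a singleton, cancelling it determines $C$. This is so for types (2), (3) and (5). If the type is (4) and $P$ contains no singleton, then every point of $D$ is an apex of $C$, and $C=D$ by \eqref{eq:flat}. So $C$ is always determined. The pair $(P,C)$ determines the type, by the case distinction in the preceding proof, and it determines $W$.
\end{proof}

We can now say for which $D$ the four known types suffice. For a nonempty face $W$ of $D$ put
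\[
T_W=\{t(x-y)\mid t>0,\ x\in D,\ y\in W\}.
\]

\begin{cor}\label{cor:complete}
$\CSS\Alg D$ has an extension outside types (1)--(4) if and only if there are a face $W\neq D$, a point $w\in W$ and a point $v\in V\setminus D$ with
\begin{equation}\label{eq:criterion}
w+t(v-w)+T_W\subseteq\Vis(D\setminus W)\qquad\text{for all }t>0.
\end{equation}
In particular, types (1)--(4) exhaust all extensions in each of these cases:
\begin{enumerate}
\item[(a)] $D$ contains no ray;
\item[(b)] $D$ meets every line in a closed set;
\item[(c)] $D$ has only one part, for instance $D$ is open in a topological vector space;
\item[(d)] $V$ is a topological vector space and $\overline D$ has no apex in $D$.
\end{enumerate}
\end{cor}

\begin{proof}
Translate so that $w=0\in W$. Then $T_W$ is closed under addition and positive scaling, and contains $D$ and $-W$. Suppose $C$ has apex $0$, so that $px+\bar pC=p(x+C)$. Then $x\in\Vis(C)$ means $x+C\subseteq C$, and $x$ is an apex exactly when $x+C=C$. Consequently, $T_W+C\subseteq C$ holds if and only if $D\subseteq\Vis(C)$ and all points of $W$ are apexes.

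Given $W$ and $C$ as in (5), choose $v\in C\setminus D$. Then $tv+T_W\subseteq C$, which yields \eqref{eq:criterion}. Conversely, if \eqref{eq:criterion} holds, then $C=\bigcup_{t>0}(tv+T_W)$ contains $v$ and satisfies the conditions of (5).

For the last assertion, let $W$ and $C$ be as in (5). The cone $C$ contains a ray, and $\frac12x+\frac12C\subseteq D$ for $x\in D\setminus W$, so (a) fails. A point of $C\setminus D$ is an endpoint of an open segment in $D$, so (b) fails. Faces are unions of parts, so (c) fails. Finally, \eqref{eq:cone} gives $\overline D=\overline C$, so (d) fails.
\end{proof}

Condition (a) is strictly weaker than the hypothesis of \cite{SW18}. Let $e_0,e_1,\dots$ be linearly independent, and let $D=\conv\{e_n,\ e_n+ne_0\mid n\ge1\}$. Then $D-D$ contains the ray spanned by $e_0$. Along a ray in $D$, however, the coordinates $x_n\in[0,1]$, $n\ge1$, would be constant, and $0\le x_0\le\sum_{n\geq1} nx_n$ would be bounded. So $D$ contains no ray.

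\begin{exa}
Let $H\subseteq\mathbb R^2$ be the open upper half-plane and $D=H\cup\{0\}$. The only choice in (5) is $W=\{0\}$, with $T_W=D$ and $\Vis(D\setminus W)=\overline H$. The admissible sets are therefore the convex cones $C$ with apex $0$ such that $H\subseteq C\subseteq\overline H$ and $C\nsubseteq D$. They are the sets $H\cup(R\times\{0\})$, where $R$ is one of
\[
(0,\infty),\quad[0,\infty),\quad(-\infty,0),\quad(-\infty,0],\quad\mathbb R.
\]
So there are exactly five extensions of type (5). The second is \cite[Example~6.13]{SW18}.
\end{exa}

The one assumption left in Theorem~\ref{thm:Pc} is that $\Alg D$ lies in a vector space. Without it, Theorem~\ref{thm:general} still applies to $\CSS\Alg D$, but Lemma~\ref{lem:set} fails for every choice of ambient algebra.

\begin{exa}\label{ex:noncanc}
Let $\Alg D$ be the extension of $[-1,1]$ by a point $o$ that imitates $0$. Let $\pi\colon D\to[-1,1]$ be the homomorphism that fixes $[-1,1]$ and sends $o$ to $0$. Let $T$ be the semilattice $\bot<l,r<m<\top$, with $l\vee r=m$.

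For $A\in\CSS D$, put $\tau(A)=\top$ if $o\notin A$. Otherwise $A=\{o\}\cup I$ for an interval $I$, and we put $\tau(A)=\bot$, $l$, $r$ or $m$ according as $I$ is empty, is nonempty and negative, is nonempty and positive, or contains $0$. The map $\tau$ is a homomorphism. This follows because $o$ is extremal and
\[
p(\{o\}\cup I)+\bar p(\{o\}\cup I')=\{o\}\cup pI\cup\bar pI'\cup(pI+\bar pI'),
\]
a convex set, which contains $0$ as soon as it has points of both signs.

The map $A\mapsto(\pi(A),\tau(A))$ embeds $\CSS\Alg D$ in $\CSS[-1,1]\times T$. Its image consists of all pairs $(J,\top)$, the pairs $(J,m)$ with $0\in J$, the pairs $(J,l)$ with $\{0\}\subsetneq J\subseteq[-1,0]$, the pairs $(J,r)$ with $\{0\}\subsetneq J\subseteq[0,1]$, and $(\{0\},\bot)$. Adjoin $*=(\{0\},l)$. Since $p(J,t)+\bar p*=(pJ,t\vee l)$ lies in the image or equals $*$, we obtain an extension. For $A=\{o\}\cup(0,1]$, $B=\{o\}\cup[-1,0)$ and $a\in(0,1]$ it satisfies
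\[
pA+\bar p*=\{o\}\cup[0,p],\qquad pB+\bar p*=\{o\}\cup[-p,0),\qquad p\{a\}+\bar p*=\{pa\}.
\]
Suppose that on these sets $*$ imitates a convex subset $C$ of some algebra containing $\Alg D$. The first equation gives $0=pa+\bar pc$ with $a\in A$ and $c\in C$. The second excludes $a=o$, and the third excludes $a\neq o$. So there is no such $C$.
\end{exa}

\section{Probabilistic Automata and Type (4) Extensions}\label{sec:PA}

For probabilistic automata one takes $D=\Dis S$. Then type (5) is absent, and the remaining difficulty lies in type (4). We state here what can be said about it, and defer the longer proofs to Section~\ref{sec:geom}. In both sections $D$ has at least two points and is either $\Dis S$ or a compact convex subset of $\mathbb R^n$, and $\Alg X=\CSS\Alg D$.

\begin{prop}\label{prop:adh}
For $A,C\in X$ we have $A\adh C$ if and only if $C\subseteq A\subseteq\Vis(C)$.
\end{prop}

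In particular, two different singletons cannot adhere to the same $C$. So the extensions of types (3) and (4) correspond bijectively to the pairs $(C,F)$, where $C\in X$ and $F$ is a nonempty face of $\Alg X$ all of whose members lie between $C$ and $\Vis(C)$. We call $C$ \emph{eligible} if such an $F$ exists. Even for a very simple $C$, the possible $F$ are as varied as the faces of a convex powerset.

\begin{prop}\label{prop:universal}
Let $D=\Dis S$, $e\in S$, and $C=\{\xi\in D\mid\xi(e)>0\}$. The faces $F$ admissible for $C$ are exactly $\{A\in X\mid A\supseteq C\}$ and the sets $\{C\cup B\mid B\in F'\}$, where $F'$ is any nonempty face of $\CSS\Alg D_{S\setminus\{e\}}$.
\end{prop}

For compact $D\subseteq\mathbb R^n$, let $\mathcal K(D)$ be the algebra of nonempty compact convex subsets of $D$. In \cite[Example~8.4]{SW18}, eligibility is decided for closed $C$, and a sufficient condition is given for relatively open $C$. The next theorem extends the sufficient conditions, and settles the question for every $C$ in the plane.

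\begin{thm}\label{thm:plane}
Let $D\subseteq\mathbb R^n$ be compact, $C\in X$ and $K=\overline C$. Then $C$ is eligible if
\begin{enumerate}
\item[(a)] $K$ is an extremal point of $\mathcal K(D)$, and
\item[(b)] $C$ is a union of relative interiors of faces of $K$.
\end{enumerate}
If all proper faces of $K$ have dimension at most one, in particular if $\dim D\le2$, then (a) and (b) are also necessary.
\end{thm}

For three states, $D$ is a triangle. The sets $K$ in (a) are then its vertices, the segments from a vertex to a point of the opposite side, and the triangles in $D$ meeting all three sides \cite[Example~8.6]{SW18}. So in this case the eligible sets are listed completely. With four states, (a) is no longer necessary.

\begin{exa}\label{ex:prism}
Let $D=\{x\in[0,\infty)^3\mid x_1+x_2+x_3\le2\}$. The prism
\[
K=\{x\in D\mid x_1+x_2\le1,\ x_3\le1\}
\]
is the midpoint of the facet $x_3=0$ and the edge $x_1=x_2=0$ of $D$, so it violates (a). Nevertheless its interior is eligible.
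\end{exa}

\section{Proofs of the Geometric Statements in Section~\ref{sec:PA}}\label{sec:geom}

We use standard facts on relative interiors and faces \cite[Sections~6 and~18]{Roc70}. In particular, a dense convex subset of a compact convex set $K\subseteq\mathbb R^n$ contains $\ri K$, and the relative interiors of the nonempty faces partition $K$. We also use two observations.
\begin{enumerate}
\item[(O1)] If $B,B'\subseteq K$ and $G$ is a face of $K$, then $(pB+\bar pB')\cap G=p(B\cap G)+\bar p(B'\cap G)$. This holds for any convex set $K$.
\item[(O2)] If $K\subseteq\mathbb R^n$ is compact and convex, $B,B'\subseteq K$ are convex, and $pB+\bar pB'$ is dense in $K$, then $B$ and $B'$ contain $\ri K$. Indeed, every linear functional must have the same supremum on $B$, $B'$ and $K$, so both sets are dense.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:adh}]
The inclusion $A\subseteq\Vis(C)$ says that $pA+\bar pC\subseteq C$ for all $p$, and $C\subseteq A$ gives the reverse inclusion. It remains to show that $A\adh C$ implies $C\subseteq A$.

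Let $G$ be a part of the convex algebra $C$. It is a bounded subset of a finite-dimensional space; for $D=\Dis S$ this is because its points all have the same support. Proposition~\ref{prop:structure}(1) with $y\in\ri G$ shows $G=\ri G$.

Let $g\in G$, and for any $p$ write $g=pa+\bar pc$ with $a\in A$, $c\in C$. All points $qa+\bar qc$ lie in $C$ and are equivalent there to $g$. Hence $a,c\in\overline G$, and
\[
\|a-g\|=\bar p\,\|a-c\|\le\bar p\operatorname{diam}G.
\]
Letting $p\to1$, we see that the convex set $A\cap\overline G$ is dense in $\overline G$. It therefore contains $\ri\overline G=G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:universal}]
Since $D\subseteq\Vis(C)$, the sets adhering to $C$ form the subalgebra $Z=\{A\in X\mid A\supseteq C\}$. We show that $Z$ is a face. Let $pA+\bar pA'\supseteq C$. Then $A$ and $A'$ contain the Dirac distribution $\delta_e$, which is extremal. By (O1) and (O2) they contain each open edge $(\delta_e,\delta_s)$, $s\neq e$. The convex hull of these points is $C$, so $A,A'\in Z$.

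The admissible $F$ are thus the nonempty faces of $Z$. The members of $Z$ are the sets $C\cup B$, with $B$ a possibly empty convex subset of $\Dis(S\setminus\{e\})$, and
\[
p(C\cup B)+\bar p(C\cup B')=C\cup(pB+\bar pB').
\]
So $Z$ is the black-hole extension of $\CSS\Alg D_{S\setminus\{e\}}$, with $C$ as the added point. Its only face containing $C$ is $Z$, and its other faces are those of $\CSS\Alg D_{S\setminus\{e\}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}; sufficiency]
We show that the face $\{B\in X\mid B\preceq C\}$ is admissible. Let $C=pB+\bar pB'$. Taking closures and using (a) gives $B,B'\subseteq K$. If $G$ is a nonempty face of $K$ with $\ri G\subseteq C$, then $\ri G\subseteq B\cap B'$ by (O1) and (O2). So $C\subseteq B\cap B'$ by (b). Hence
\[
C\subseteq pB+\bar pC\subseteq pB+\bar pB'=C,
\]
and $B\adh C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}; necessity]
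Let $A$ belong to an admissible face. Then
\begin{equation}\label{eq:sandwich}
\ri K\subseteq C\subseteq B\subseteq\Vis(C)\subseteq K\qquad\text{for all }B\in X\text{ with }B\preceq A.
\end{equation}
Call the proper one-dimensional faces of $K$ edges.

(a) Support functions embed $\mathcal K(D)$ in a vector space. So it suffices to show that $K=\frac12(K_1+K_2)$, with $K_1,K_2\in\mathcal K(D)$, implies $K_1=K_2$.

For each extremal point $x$ of $K$ choose $g_i(x)\in K_i$ with $x=\frac12(g_1(x)+g_2(x))$. Extend $g_1,g_2$ affinely over each edge. They are now defined on $K\setminus\ri K$, and the same identity holds there. For an edge $[a,b]$, the points $\frac12(g_1(a)+g_2(b))$ and $\frac12(g_1(b)+g_2(a))$ of $K$ have midpoint $\frac12(a+b)$, so they lie in $[a,b]$. Thus $\frac12(g_2(b)-g_2(a))=\theta(b-a)$ with $\theta\in[0,1]$. It follows that
\begin{equation}\label{eq:between}
\tfrac12(g_1(x)+g_2(y))=x+\tfrac12(g_2(y)-g_2(x))\in[x,y]
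\end{equation}
whenever $x,y$ lie in a common proper face.

Let $R\subseteq K_1\times K_2$ consist of all pairs whose midpoint is in $\ri K$, and of the pairs $(g_1(x),g_2(x))$ with $x\in A\setminus\ri K$. This set is convex. Indeed, if a combination of two pairs in $R$ has its midpoint in a proper face, then so do both pairs, and $g_1,g_2$ are affine on that face. Also $R$ is dense in $K_1\times K_2$, because mixing any pair with one whose midpoint is in $\ri K$ gives a pair in $R$. So the sets
\[
A_p=\{px_1+\bar px_2\mid(x_1,x_2)\in R\}
\]
belong to $X$, with $\overline{A_p}=pK_1+\bar pK_2$ and $A_{1/2}=A$.

We claim that $A=\frac12(A_{3/4}+A_{1/4})$. The inclusion $\subseteq$ is clear. A point on the right has the form
\[
z=\tfrac38x_1+\tfrac18x_2+\tfrac18y_1+\tfrac38y_2=\tfrac14x+\tfrac14y+\tfrac12\cdot\tfrac12(x_1+y_2),
\]
where $(x_1,x_2),(y_1,y_2)\in R$ have midpoints $x,y\in A$. If $z\in\ri K$, then $z\in A$. Otherwise $z$, and with it $x$ and $y$, lie in a proper face, and \eqref{eq:between} gives $z\in[x,y]\subseteq A$. This proves the claim.

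Hence $A_{3/4}\preceq A$, and \eqref{eq:sandwich} gives $\frac34K_1+\frac14K_2=K$. Comparing support functions yields $K_1=K_2$.

(b) Suppose (b) fails. Then there is an edge $G$ such that $C$ meets $\ri G$ but does not contain it. Identify $G$ with $[0,1]$. The interval $J=\overline{C\cap G}$ has an endpoint in $(0,1)$. By \eqref{eq:sandwich}, $\overline{B\cap G}=J$ for every $B\preceq A$.

The maps $h_\pm(t)=t\pm t(1-t)$ are increasing homeomorphisms of $G$ that fix only its endpoints. Put
\[
A_\pm=(A\setminus G)\cup h_\pm(A\cap G).
\]
These sets contain $\ri K$ and meet each proper face in a convex set, so they are convex. The point $\frac12(h_+(x)+h_-(y))$ lies between $x$ and $y$, and equals $x$ if $x=y$. Checking each proper face with (O1) now gives $A=\frac12(A_++A_-)$. So $A_+\preceq A$, although $\overline{A_+\cap G}=h_+(J)\ne J$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Example~\ref{ex:prism}]
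Let $C$ be the interior of $K$, let $v=(1,0,1)$, and let $A=C\cup[0,v]\in X$. Suppose $A=pB+\bar pB'$ with $B,B'\in X$. Then $0\in B\cap B'$, as $0$ is extremal in $D$.

Write $v=pb+\bar pb'$ with $b\in B$, $b'\in B'$. Like $v$, the point $b$ lies in the faces $x_2=0$ and $x_1+x_2+x_3=2$ of $D$. Since $pb+\bar p0\in A$, it is a multiple of $v$. Thus $b=b'=v$.

For $x\in B$ we now have $px+\bar pv\in K$, which forces $x\in K$. So $B\subseteq K$, and likewise $B'\subseteq K$. By (O2), $C\subseteq B\subseteq K=\Vis(C)$. Hence the face $\{B\in X\mid B\preceq A\}$ is admissible for $C$.
\end{proof}

\section{Conclusions}

We have classified the one-point extensions of all convex algebras by cuts and threads. For $\CSS\Alg D$ we have removed the boundedness hypothesis from the theorem of Sokolova and Woracek, determined the cones that then appear, and characterised the convex sets $D$ for which none appear. The description by imitated sets does not extend to all convex algebras $\Alg D$.

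For type (4) we have no geometric criterion for eligibility that covers all sets of dimension three or more. Such a criterion would have to identify the extremal points of $\mathcal K(D)$, an open problem of convex geometry \cite[Remark~8.5]{SW18}, and by Example~\ref{ex:prism} it would have to do more than that.

\end{document}
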